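# When Linear Precoding Is Optimal for Secrecy in the MIMO Broadcast Channel, and How Much It Can Lose

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the two-user MIMO Gaussian broadcast channel with confidential messages, Fakoorian and Swindlehurst gave a sufficient condition on a matrix power constraint under which linear precoding matches secret dirty-paper coding (S-DPC). We give the necessary and sufficient condition, with a converse that covers non-Gaussian codebooks, time sharing and precoding across channel uses. The condition is that two generalized eigenspaces be orthogonal. When they are not, we determine the exact worst-case pair of rate losses in terms of their principal angles. Consequently, linear precoding is always within $\min(m_1,m_2,\lfloor n_t/2\rfloor)$ bits per user of the secrecy capacity region, where $n_t,m_1,m_2$ are the numbers of antennas. This constant is the best possible under both matrix and average power constraints. Outside a null set of channels, we also characterize exact optimality under an average power constraint. Finally, we show that structured, message-independent artificial noise lets linear precoding achieve the whole region with no orthogonality condition, provided every signal-to-noise ratio eigenvalue is at least 7.

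## I. Introduction

Wyner's wiretap channel [1] has a natural two-user extension, in which each receiver must decode its own message and remain ignorant of the other. Liu, Marić, Spasojević and Yates [2] gave an inner bound for this problem. The Gaussian secrecy capacity region was found in [3] for single-antenna receivers and in [4] in general. Under a matrix power constraint the region is a rectangle, and S-DPC attains its corner. The later derivation of Khina, Kochman and Khisti [5] also uses dirty-paper coding. In these schemes the encoder of one message needs the codeword of the other.

Linear precoding encodes the messages separately and adds the results. The closest earlier work is that of Fakoorian and Swindlehurst [6]. They proved that linear precoding is optimal if certain generalized eigenvectors are orthogonal. For other constraints they bounded the loss by a channel-dependent quantity, which can be arbitrarily large. Later papers developed numerical precoder designs [7], [8]. We know of no earlier converse to the theorem of [6], and of no channel-independent bound on the loss. Without secrecy no such bound exists, even for two single-antenna users [9].

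In this paper we replace the condition of [6] by a strictly weaker one and prove that it is necessary (Theorem 1). We then construct closed-form precoders for every constraint and show that their worst-case loss cannot be improved (Theorems 2 and 3). Theorem 4 treats exact optimality under an average power constraint. Theorem 5 removes the orthogonality requirement above a fixed signal-to-noise ratio (SNR) by means of structured noise. Theorem 6 shows that on some channels no sum of independently encoded signals is optimal.

Section II gives the model. Sections III and IV deal with the matrix and average power constraints, and Section V with structured noise. Examples and conclusions are in Sections VI and VII. The longer proofs are in the appendices.

**Notation:** The symbols $(\cdot)^\dagger$, $|\cdot|$ and $\|\cdot\|_1$ denote the conjugate transpose, determinant and trace norm of a matrix, and $\preceq$ is the semidefinite order. Empty determinants equal 1, and $[x]^+=\max(x,0)$. Entropy and differential entropy are written $\mathsf H$ and $\mathsf h$. Logarithms are natural, so one bit is $\log 2$. The *average covariance* of $X^n$ is $\frac1n\sum_t\mathrm{Cov}(X_t)$.

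## II. Broadcast Channel, S-DPC and Linear Precoding

The received signals are
$$Y_1=HX+Z_1,\qquad Y_2=GX+Z_2,$$
where $H\in\mathbb C^{m_1\times n_t}$, $G\in\mathbb C^{m_2\times n_t}$, and the noises are i.i.d. $\mathcal{CN}(0,I)$. The messages $W_1,W_2$ are independent and uniform. Receiver $i$ must decode $W_i$ with vanishing error probability, and both $I(W_1;Y_2^n)$ and $I(W_2;Y_1^n)$ must be $o(n)$.

The matrix power constraint is $\frac1n\sum_t\mathbb E X_tX_t^\dagger\preceq S$. The average power constraint bounds the trace of the left side by $P_t$. The corresponding secrecy capacity regions are $\mathcal C_s(S)$ and $\mathcal C_s(P_t)$.

Put $T_H=H^\dagger H$, $T_G=G^\dagger G$, $\Delta=T_H-T_G$, and
$$A=I+S^{1/2}T_HS^{1/2},\qquad B=I+S^{1/2}T_GS^{1/2},\qquad \phi(Q)=\log\frac{|I+QT_H|}{|I+QT_G|}.$$
Let $\lambda_j$ be the generalized eigenvalues of the pencil $(A,B)$. We use the results of [4] in their complex form, as in [6]. They state that $\mathcal C_s(S)$ is the rectangle with corner
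$$R_1^*(S)=\max_{0\preceq Q\preceq S}\phi(Q)=\sum_{\lambda_j>1}\log\lambda_j,\qquad R_2^*(S)=\max_{0\preceq Q\preceq S}(-\phi(Q))=-\sum_{\lambda_j<1}\log\lambda_j, \tag{1}$$
and that $\mathcal C_s(P_t)=\bigcup_{\mathrm{Tr}\,S\le P_t}\mathcal C_s(S)$. The functions $R_i^*$ are continuous and nondecreasing. The region $\mathcal C_s(P_t)$ is convex by time sharing.

Let $\mathcal U_1,\mathcal U_2,\mathcal U_0$ be spanned by the generalized eigenvectors with $\lambda_j>1$, $\lambda_j<1$ and $\lambda_j=1$, respectively. For $i=1,2$, let $k_i=\dim\mathcal U_i$ and let $U_i$ be an orthonormal basis of $\mathcal U_i$. Put $k=\min(k_1,k_2)$.

By the singular value decomposition, we may choose the bases so that $\Gamma=U_1^\dagger U_2$ is rectangular diagonal, with entries $c_1,\dots,c_k\in[0,1)$. These are the cosines of the principal angles between $\mathcal U_1$ and $\mathcal U_2$. With $U=[U_1\ U_2]$,
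$$M:=U^\dagger U=\begin{bmatrix}I&\Gamma\\ \Gamma^\dagger&I\end{bmatrix},\qquad U^\dagger AU=\mathrm{diag}(A_1,A_2),\qquad U^\dagger BU=\mathrm{diag}(B_1,B_2). \tag{2}$$
Here $A_1\succ B_1\succeq I$ and $B_2\succ A_2\succeq I$, and
$$R_1^*=\log\frac{|A_1|}{|B_1|},\qquad R_2^*=\log\frac{|B_2|}{|A_2|}.$$

Let $\Delta$ have $d_+$ positive and $d_-$ negative eigenvalues. Since $U_i^\dagger S^{1/2}\Delta S^{1/2}U_i=A_i-B_i$, we have $k_1\le d_+$ and $k_2\le d_-$, as noted in [6]. Hence
$$k\le\min(d_+,d_-)\le d:=\min(m_1,m_2,\lfloor n_t/2\rfloor). \tag{3}$$

A converse requires a definition of linear precoding in terms of codes.

**Definition.** A code is *additive* if $X^n=V_1^n+V_2^n$, where $V_i^n$ is a function of $W_i$ and of a randomization variable $J_i$, and $W_1,W_2,J_1,J_2$ are independent. It is a *linear precoding code* if, in addition, $J_i$ takes $e^{O(n)}$ values and receiver $i$ can recover it with vanishing error probability. We write $\mathcal L(S)$ and $\mathcal L(P_t)$ for the closed regions achieved by linear precoding codes.

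Thus each receiver can decode its own codeword, as in ordinary wiretap coding. The codebooks are otherwise arbitrary.

The scheme of [6] belongs to this class. It uses independent Gaussian codebooks of total rates just below $I(V_i;Y_i)$, with covariances $K_1+K_2\preceq S$. By the inner bound of [2], it achieves $([R_1]^+,[R_2]^+)$, where
$$\begin{aligned}R_1&=\log|I+(K_1+K_2)T_H|-\log|I+K_2T_H|-\log|I+K_1T_G|,\\ R_2&=\log|I+(K_1+K_2)T_G|-\log|I+K_2T_H|-\log|I+K_1T_G|.\end{aligned} \tag{4}$$
If one expression is not positive, that user's signal is switched off. This does not lower the other rate.

## III. Optimality of Linear Precoding Under a Matrix Power Constraint

This section settles three questions.

(a) For exactly which $S$ is $\mathcal L(S)=\mathcal C_s(S)$?

(b) For the other $S$, which precoders keep the loss bounded?

(c) What is the smallest loss that can be guaranteed?

We need two lemmas. Define
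$$F_1=U_1(B_1^{-1}-A_1^{-1})U_1^\dagger,\qquad F_2=U_2(A_2^{-1}-B_2^{-1})U_2^\dagger.$$
Each $F_i$ is positive semidefinite with range $\mathcal U_i$. The first lemma is a form of the known converse for the MIMO wiretap channel [10], [11].

**Lemma 1.** The following statements hold, as do their counterparts with the users exchanged.

1. If $W\to X^n\to(Y_1^n,Y_2^n)$ and $X^n$ has average covariance $K$, then $I(W;Y_1^n)-I(W;Y_2^n)\le nR_1^*(K)$.
2. For every $K\succeq0$, $\;R_1^*(S^{1/2}KS^{1/2})\le R_1^*(S)-\mathrm{Tr}\,F_1(I-K)$.
3. If $\Theta^\dagger\Theta\succeq\Delta$, then for every $L$ of compatible size,
$$R_1^*(K)\le\psi(K):=\log\left|I+LL^\dagger+(\Theta-LG)K(\Theta-LG)^\dagger\right|. \tag{5}$$

*Proof.* See Appendix A. ∎

**Lemma 2.** If $(R_1,R_2)\in\mathcal L(S)$, there are $K_1,K_2\succeq0$ with $K_1+K_2\preceq S$ and $R_i\le R_i^*(K_i)$ for $i=1,2$. The same holds for $\mathcal L(P_t)$, with $\mathrm{Tr}(K_1+K_2)\le P_t$.

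*Proof.* Let $K_i^{(n)}$ be the average covariance of $V_i^n$. By independence, $K_1^{(n)}+K_2^{(n)}$ satisfies the power constraint. Fano's inequality and secrecy give
$$\begin{aligned}nR_1&\le I(W_1;Y_1^n)-I(W_1;Y_2^n)+o(n)\\&\le I(W_1;Y_1^n|V_2^n)-I(W_1;Y_2^n|V_2^n)+\mathsf H(V_2^n|Y_2^n)+o(n).\end{aligned}$$
The entropy term is $o(n)$ because receiver 2 decodes its codeword. Conditioning on $V_2^n$ leaves the original channel with input $V_1^n$. Lemma 1(1) therefore gives $R_1\le R_1^*(K_1^{(n)})+o(1)$, and similarly for $R_2$. Compactness and continuity complete the proof. ∎

The next theorem answers question (a).

**Theorem 1.** For every $H$, $G$ and $S\succeq0$,
$$\mathcal L(S)=\mathcal C_s(S)\quad\Longleftrightarrow\quad\mathcal U_1\perp\mathcal U_2.$$
In that case, Gaussian codebooks with $K_i=S^{1/2}U_iU_i^\dagger S^{1/2}$ are optimal. In general, every $(R_1,R_2)\in\mathcal L(S)$ satisfies
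$$R_1^*+R_2^*-R_1-R_2\ \ge\ \tfrac12\left(\mathrm{Tr}\,F_1+\mathrm{Tr}\,F_2-\|F_1-F_2\|_1\right), \tag{6}$$
and the right side is positive unless $\mathcal U_1\perp\mathcal U_2$.

*Proof.* Suppose $\Gamma=0$. Then $K_1+K_2\preceq S$. By (2), the determinants in the first line of (4) are $|A_1||A_2|$, $|A_2|$ and $|B_1|$. Thus $R_1=R_1^*$, and likewise $R_2=R_2^*$.

For the converse, write the matrices of Lemma 2 as $S^{1/2}\tilde K_iS^{1/2}$, with $\tilde K_i\succeq0$ and $\tilde K_1+\tilde K_2\preceq I$. By Lemma 1(2), the left side of (6) is at least
$$\mathrm{Tr}\,F_1(I-\tilde K_1)+\mathrm{Tr}\,F_2(I-\tilde K_2)\ \ge\ \mathrm{Tr}\,F_1(I-\tilde K_1)+\mathrm{Tr}\,F_2\tilde K_1.$$
As in Helstrom's binary test [12], the last expression is minimized over $0\preceq\tilde K_1\preceq I$ by the projection onto the positive eigenspace of $F_1-F_2$. The minimum is the right side of (6).

If this minimum is zero, both nonnegative traces vanish at the minimizer. Then $\tilde K_1F_1=F_1$ and $F_2\tilde K_1=0$. Hence $F_2F_1=0$, which means $\mathcal U_1\perp\mathcal U_2$. ∎

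**Remark 1.** The hypothesis of [6, Theorem 1] is $\mathcal U_1\perp(\mathcal U_2+\mathcal U_0)$. It is therefore necessary when no $\lambda_j$ equals 1. Section VI shows that it is not necessary in general.

We turn to questions (b) and (c). The precoders keep the beams $U_1,U_2$ and reduce the power of each pair of principal vectors just enough to meet the constraint. For $t_1,\dots,t_k>0$, let
$$D_1=\mathrm{diag}(1+t_jc_j),\qquad D_2=\mathrm{diag}(1+c_j/t_j),\qquad D=\mathrm{diag}(D_1,D_2), \tag{7}$$
where $D_i$ is padded with ones on the diagonal to size $k_i$.

**Theorem 2.** Fix $k_1,k_2\ge1$ and $c_1,\dots,c_k\in[0,1)$. For real $\ell_1,\ell_2$, the following are equivalent.

1. For every $(H,G,S)$ with these dimensions and cosines, $([R_1^*-\ell_1]^+,[R_2^*-\ell_2]^+)\in\mathcal L(S)$.
2. There are $t_1,\dots,t_k>0$ such that
$$\ell_1\ge\sum_{j=1}^k\log(1+t_jc_j),\qquad \ell_2\ge\sum_{j=1}^k\log(1+c_j/t_j). \tag{8}$$

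The rates are achieved by Gaussian codebooks with $K_i=S^{1/2}U_iD_i^{-1}U_i^\dagger S^{1/2}$.

*Proof.* Assume (8). Up to a permutation, $D-M$ is a direct sum of zeros and of the semidefinite blocks $c_j\left[\begin{smallmatrix}t_j&-1\\-1&1/t_j\end{smallmatrix}\right]$. Thus $D\succeq M$, and
$$UD^{-1}U^\dagger\preceq UM^{-1}U^\dagger\preceq I.$$
This shows $K_1+K_2\preceq S$. By (2), the determinants in the first line of (4) are
$$\frac{|D-M+\mathrm{diag}(A_1,A_2)|}{|D_1||D_2|},\qquad\frac{|A_2+D_2-I|}{|D_2|},\qquad\frac{|B_1+D_1-I|}{|D_1|}.$$
The matrix in the first numerator dominates $\mathrm{diag}(A_1,0)$, and its lower right block is $A_2+D_2-I$. The Schur complement of that block therefore dominates $A_1$. Since $B_1\succeq I$,
$$R_1\ge\log\frac{|A_1|}{|B_1+D_1-I|}=R_1^*-\log\left|I+B_1^{-1}(D_1-I)\right|\ge R_1^*-\log|D_1|.$$
By symmetry $R_2\ge R_2^*-\log|D_2|$. The converse is proved in Appendix B. ∎

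**Remark 2.** With $t_j=1$, each user loses at most $\sum_j\log(1+c_j)$, which is at most $k$ bits. On the channels of Appendix B, the loss term of [6, Theorem 3] equals $\sum_j\log(1+\tau c_j^2)$, where $\tau$ is arbitrarily large. On other channels the bound of [6] can be the smaller one.

## IV. Linear Precoding Under an Average Power Constraint

### A. The Worst-Case Gap

We first record a formula for $n_t=2$, $S=I$, $H=h^\dagger$ and $G=g^\dagger$, with $\|h\|^2=\|g\|^2=p$. Here $|A|=|B|$, so $R_1^*=R_2^*=\log\lambda$, where $\lambda\ge1$ satisfies
$$\lambda+\lambda^{-1}=\mathrm{Tr}\,B^{-1}A=2+\frac{p^2-|h^\dagger g|^2}{1+p}. \tag{9}$$

**Theorem 3.** Let $d=\min(m_1,m_2,\lfloor n_t/2\rfloor)$. Under either power constraint, if $(R_1,R_2)$ is in the secrecy capacity region, then linear precoding achieves
$$\left([R_1-d\log2]^+,\ [R_2-d\log2]^+\right).$$
For every $(n_t,m_1,m_2)$ and either constraint, no smaller constant has this property.

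*Proof.* Achievability follows from Remark 2 and (3), applied to each admissible $S$. When $k=0$, use Theorem 1.

For sharpness we may assume $d\ge1$. By giving zero gain to surplus antennas, we may also assume $m_1=m_2=d$ and $n_t=2d$. For $\tau>1$, take
$$H=[\tau I\ \ \tau^2I],\qquad G=[-\tau I\ \ \tau^2I],\qquad S=\mathrm{diag}\big((1-\tau^{-1})I,\ \tau^{-1}I\big),\qquad P_t=d.$$
After absorbing $S^{1/2}$, this is $d$ copies of the channel in (9), with $p=\tau^3+\tau^2-\tau$ and $p^2-|h^\dagger g|^2=4\tau^3(\tau^2-\tau)$. Therefore
$$R_i^*(S)=d\log(4\tau^2)+o(1)\qquad(\tau\to\infty).$$

Now let $(R_1,R_2)\in\mathcal L(P_t)\supseteq\mathcal L(S)$. Apply Lemma 2, and then (5) with $\Theta=H$ and $L=I$, together with its counterpart for user 2. This gives $R_i\le\log|2I+4\tau^2K_i'|$, where $K_i'$ is the upper left $d\times d$ block of $K_i$. Since $\mathrm{Tr}(K_1'+K_2')\le d$, concavity yields
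$$R_1+R_2\le2d\log(2+2\tau^2).$$
So at least one user loses $d\log2-o(1)$. ∎

### B. Channels With No Gap

If $\Delta$ is semidefinite, then $k=0$ for every $S$, and linear precoding is optimal. Otherwise, let $\Pi_+$ and $\Pi_-$ project onto the positive and negative eigenspaces of $\Delta$. Let $\delta$ be the smallest modulus of a nonzero eigenvalue of $\Delta$.

**Theorem 4.** Suppose that $\Delta$ is indefinite and $\ker\Delta=\ker H\cap\ker G$. The following are equivalent.

1. $\mathcal L(P_t)=\mathcal C_s(P_t)$ for every $P_t$.
2. Linear precoding attains the secrecy sum capacity for some $P_t\ge(d_++d_-)/\delta$.
3. $\Pi_+T_H\Pi_-=0$.

If $d_+=d_-=1$, condition 3 says that $T_H$ and $T_G$ commute. When it fails in this case, linear precoding attains no Pareto-optimal point of $\mathcal C_s(P_t)$ with both rates positive, for any $P_t$.

*Proof.* See Appendix C. ∎

**Remark 3.** The kernel assumption holds for almost every $(H,G)$. It holds whenever $\Delta$ is nonsingular, and whenever the rows of $H$ and $G$ together are linearly independent. In particular, for single-antenna receivers with linearly independent channel vectors, linear precoding achieves $\mathcal C_s(P_t)$ at a given $P_t>0$ if and only if the two vectors are orthogonal.

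## V. Removing the Orthogonality Condition With Structured Noise

Lemma 2 uses the fact that each receiver can decode its own transmitted component. Without that requirement, independent encoders can be optimal at arbitrary principal angles. Structured jamming is known to help in other secrecy problems [13]. Here it takes the place of dirty-paper coding.

**Theorem 5.** Let $k_1,k_2\ge1$ and $\gamma=\prod_j(1+c_j)$.

(a) Suppose $|B_1|\ge4^{k_1}\gamma$ and $|A_2|\ge4^{k_2}\gamma$. Then all of $\mathcal C_s(S)$ is achieved by inputs
$$X=S^{1/2}U_1a'+S^{1/2}U_2b'+V_0,$$
where $a'$ and $b'$ are independent stochastic encodings of $W_1$ and $W_2$. The artificial noise $V_0$ is independent of both messages and both encodings. The hypothesis holds whenever
$$S^{1/2}T_HS^{1/2}\succeq7I\quad\text{and}\quad S^{1/2}T_GS^{1/2}\succeq7I. \tag{10}$$

(b) Additive codes achieve all of $\mathcal C_s(S)$ under the weaker conditions
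$$|B_1|\ge4^{k_1}|M|,\qquad|A_2|\ge4^{k_2}|M|,\qquad|B_1||A_2|\ge4^{k_1+k_2}|M|.$$
These hold whenever (10) holds with 3 in place of 7.

*Proof.* See Appendix D. ∎

One might now hope that additive codes are always optimal. The next theorem shows that they are not.

**Theorem 6.** Let $n_t=2$, $S=I$, $H=\sqrt\tau\,h^\dagger$ and $G=\sqrt\tau\,g^\dagger$, where $h,g$ are real unit vectors with $h^\dagger g=c\in(0,1)$. For all sufficiently large $\tau$, additive codes fail to achieve $\mathcal C_s(S)$ if $c<(\sqrt5-1)/2$, and achieve it if $c>\sqrt{15}/4$.

*Proof.* By (9), $\lambda\sim\tau(1-c^2)$. For an additive code with average covariances $K_1,K_2$, Fano's inequality and Lemma 1(1) give
$$\begin{aligned}n(R_1+R_2)-o(n)&\le I(V_1^n;Y_1^n|V_2^n)+I(V_2^n;Y_2^n)\\&=I(X^n;Y_2^n)+I(V_1^n;Y_1^n|V_2^n)-I(V_1^n;Y_2^n|V_2^n)\\&\le n\log(1+\tau)+nR_1^*(K_1).\end{aligned}$$
The same bound holds with $R_2^*(K_2)$. By (5) with $\Theta=H$ and $L=1$, and its counterpart,
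$$R_i^*(K_i)\le\log\big(2+\tau(h-g)^\dagger K_i(h-g)\big).$$
The two quadratic forms sum to at most $\|h-g\|^2=2(1-c)$. Taking the smaller one,
$$R_1+R_2\le\log(1+\tau)+\log\big(2+\tau(1-c)\big).$$
The sum-rate loss is thus at least $\log[(1-c)(1+c)^2]-o(1)$ as $\tau\to\infty$. The limit is positive when $c+c^2<1$.

For the second claim, the reflection exchanging $h$ and $g$ shows that the scalars $B_1$ and $A_2$ are equal. By (2),
$$\frac{B_1A_2}{|M|}=\frac{|A|}{\lambda}\longrightarrow\frac1{1-c^2}>16.$$
For large $\tau$ we therefore also have $B_1=A_2\ge4|M|^{1/2}\ge4|M|$, and Theorem 5(b) applies. ∎

## VI. Examples

The first example separates Theorem 1 from the condition of [6]. Let $n_t=3$, $S=I$ and $C=[e_1,\ e_2,\ e_1+e_2+e_3]$. Put
$$A=5(C^{-1})^\dagger\mathrm{diag}(2,1,1)C^{-1},\qquad B=5(C^{-1})^\dagger\mathrm{diag}(1,2,1)C^{-1}.$$
Both matrices dominate $I$, since $CC^\dagger\preceq5I$, so they arise from a channel. The columns of $C$ span $\mathcal U_1,\mathcal U_2,\mathcal U_0$, in that order. Linear precoding is optimal by Theorem 1. The condition of [6] fails for both orderings of the users, because $\mathcal U_0$ is orthogonal to neither $\mathcal U_1$ nor $\mathcal U_2$.

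The second example is the channel of [6, Fig. 1], where the linear precoding and S-DPC boundaries were found numerically to be almost the same. There
$$T_H=\begin{bmatrix}4.93&4.71\\4.71&9.49\end{bmatrix},\qquad T_G=\begin{bmatrix}3.94&7.41\\7.41&16.65\end{bmatrix}.$$
These matrices do not commute, and $|\Delta|<0$. By Theorem 4, linear precoding misses every Pareto-optimal point with both rates positive, at every power.

## VII. Conclusions

Under a matrix power constraint, linear precoding is optimal exactly when $\mathcal U_1\perp\mathcal U_2$. The principal angles between these spaces determine its worst-case loss. Over all channels, that loss is exactly $\min(m_1,m_2,\lfloor n_t/2\rfloor)$ bits per user under either power constraint. Above a fixed SNR, structured artificial noise removes the loss.

Three matters remain open here. We have not computed $\mathcal L(S)$ for each individual non-orthogonal channel. Theorem 4 excludes a null set of channels. For unrestricted additive codes, Theorems 5 and 6 do not locate the exact boundary of optimality.

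## Appendix A: Proof of Lemma 1

Let $\tilde Y=\Theta X+\tilde Z$, with fresh noise $\tilde Z\sim\mathcal{CN}(0,I)$. Since $T_G+\Theta^\dagger\Theta\succeq T_H$, the output $Y_1$ is a stochastically degraded version of $(Y_2,\tilde Y)$. Hence
$$I(W;Y_1^n)-I(W;Y_2^n)\le I(W;\tilde Y^n|Y_2^n)\le\mathsf h(\tilde Y^n-LY_2^n)-\mathsf h(\tilde Z^n)\le n\psi(K). \tag{11}$$
The last step uses the Gaussian maximum entropy bound and concavity of $\log|\cdot|$. Taking $W=X$ Gaussian with covariance $Q\preceq K$ gives $\phi(Q)\le\psi(Q)\le\psi(K)$. With (1), this proves part 3.

For the other parts, absorb $S^{1/2}$ into $H$ and $G$, so that $A=I+T_H$ and $B=I+T_G$. Choose $C$ with $C^\dagger BC=I$ and $C^\dagger AC=\mathrm{diag}(\lambda_j)$. Define $E$ by $C^\dagger EC=\mathrm{diag}(\max(\lambda_j,1))$. Then $E\succeq A$ and $E\succeq B$, and
$$\log\frac{|E|}{|B|}=R_1^*(S),\qquad B^{-1}-E^{-1}=F_1.$$
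Take $\Theta=(E-B)^{1/2}$ and $L=\Theta B^{-1}G^\dagger$. Then $\Theta-LG=\Theta B^{-1}$, and
$$\psi(K)=\log\left|I+\Theta B^{-1}\Theta+\Theta B^{-1}(K-I)B^{-1}\Theta\right|.$$
This function is concave and nondecreasing, with $\psi(I)=R_1^*(S)$. By the matrix inversion lemma, its gradient at $I$ is
$$B^{-1}\Theta(I+\Theta B^{-1}\Theta)^{-1}\Theta B^{-1}=B^{-1}-E^{-1}=F_1.$$
Part 3 and the tangent inequality at $I$ give part 2.

For part 1, apply this construction with $S$ equal to the average covariance of $X^n$. The centered input is $S^{1/2}$ times a sequence whose average covariance is at most $I$. So (11) is bounded by $n\psi(I)=nR_1^*(S)$. ∎

## Appendix B: Proof of the Converse in Theorem 2

Build $\Gamma$ and $M$ from the given cosines. Let $n_t=k_1+k_2$, $S=I$ and $U=M^{1/2}$. For $\tau>1$, define $H$ and $G$ by
$$HU=\begin{bmatrix}\sqrt\tau I&-\Gamma/\sqrt\tau\\0&(I-\Gamma^\dagger\Gamma)^{1/2}/\sqrt\tau\end{bmatrix},\qquad GU=\begin{bmatrix}-\Gamma^\dagger/\sqrt\tau&\sqrt\tau I\\(I-\Gamma\Gamma^\dagger)^{1/2}/\sqrt\tau&0\end{bmatrix}.$$
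Multiplication gives
$$U^\dagger AU=\mathrm{diag}\big((1+\tau)I,(1+\tau^{-1})I\big),\qquad U^\dagger BU=\mathrm{diag}\big((1+\tau^{-1})I,(1+\tau)I\big).$$
These channels have the prescribed dimensions and cosines, and $R_i^*=k_i\log\tau$. The matrix $N$ of [6, Theorem 3] equals $-\sqrt\tau\,\Gamma^\dagger$ here, which gives the value quoted in Remark 2.

Assume statement 1. For each $\tau$, Lemma 2 gives $K_1+K_2\preceq I$ with $k_i\log\tau-\ell_i\le R_i^*(K_i)$. Along a sequence $\tau\to\infty$, the matrices $U^{-1}K_iU^{-1}$ converge to limits $\tilde K_i$ with $\tilde K_1+\tilde K_2\preceq M^{-1}$.

Since $U^\dagger\Delta U=(\tau-\tau^{-1})\,\mathrm{diag}(I,-I)$, we may use (5) with $\Theta U=\sqrt\tau[I\ \ 0]$. Take $L=[L_0\ \ 0]$, where $L_0$ is any fixed $k_1\times k_2$ matrix. Then
$$(\Theta-LG)U=\sqrt\tau\,[\,I+L_0\Gamma^\dagger/\tau,\ -L_0\,].$$
Subtracting $k_1\log\tau$ and passing to the limit gives
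$$e^{-\ell_1}\le\left|[I,\,-L_0]\,\tilde K_1\,[I,\,-L_0]^\dagger\right|.$$
Choose $L_0$ so that the matrix on the right is the generalized Schur complement $\Sigma_1$ of the lower right block of $\tilde K_1$. Then $|\Sigma_1|\ge e^{-\ell_1}$ and $\mathrm{diag}(\Sigma_1,0)\preceq\tilde K_1$. Symmetrically, there is $\Sigma_2$ with $|\Sigma_2|\ge e^{-\ell_2}$ and $\mathrm{diag}(0,\Sigma_2)\preceq\tilde K_2$. Therefore
$$0\prec\mathrm{diag}(\Sigma_1,\Sigma_2)\preceq M^{-1}. \tag{12}$$

Up to a permutation, $M$ is a direct sum of the blocks $\left[\begin{smallmatrix}1&c_j\\c_j&1\end{smallmatrix}\right]$ and an identity matrix. For $j\le k$, write the $j$th diagonal entries of $\Sigma_1$ and $\Sigma_2$ as $1/(1+x_j)$ and $1/(1+y_j)$. Restrict (12) to the $j$th block and invert. This gives
$$x_j\ge0,\qquad y_j\ge0,\qquad x_jy_j\ge c_j^2.$$
All remaining diagonal entries of $\Sigma_1$ and $\Sigma_2$ are at most 1. By Hadamard's inequality,
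$$\ell_1\ge\sum_j\log(1+x_j),\qquad\ell_2\ge\sum_j\log(1+y_j).$$
Setting $t_j=x_j/c_j$ when $c_j>0$, and $t_j=1$ otherwise, proves (8). ∎

## Appendix C: Proof of Theorem 4

Clearly 1 implies 2.

*Condition 3 implies condition 1.* By the kernel assumption, $T_H$ and $T_G$ both commute with $\Pi_\pm$. Given $S$, put $S_\pm=\Pi_\pm S\Pi_\pm$. In (5), take
$$\Theta=(\Delta\Pi_+)^{1/2},\qquad L=\Theta S_+G^\dagger(I+GS_+G^\dagger)^{-1}.$$
The matrix $\Theta-LG=\Theta(I+S_+T_G)^{-1}$ is unchanged by right multiplication by $\Pi_+$. Hence $\psi(S)=\psi(S_+)$.

For $X\sim\mathcal{CN}(0,S_+)$, the vector $LY_2$ is the conditional mean of $\tilde Y$ given $Y_2$. Thus
$$\psi(S_+)=I(X;\tilde Y|Y_2)=\log\frac{|I+S_+(T_G+\Theta^2)|}{|I+S_+T_G|}=\phi(S_+).$$
So $R_1^*(S)\le\phi(S_+)$, and similarly $R_2^*(S)\le-\phi(S_-)$. With $K_1=S_+$ and $K_2=S_-$, the determinants in (4) factor, and the rates are exactly $\phi(S_+)$ and $-\phi(S_-)$. The power used is at most $\mathrm{Tr}\,S$.

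*Structure of an optimal point.* Suppose $(R_1,R_2)\in\mathcal L(P_t)$ is Pareto-optimal in $\mathcal C_s(P_t)$. By convexity it maximizes $\mu_1R_1+\mu_2R_2$ for some nonzero $(\mu_1,\mu_2)\ge0$.

Take $K_1,K_2$ from Lemma 2 and let $S=K_1+K_2$. Pareto optimality forces $R_i=R_i^*(K_i)=R_i^*(S)$. The proof of Theorem 1 then gives $\Gamma=0$ for this $S$.

Put $\Phi_i=S^{1/2}U_i$ and $Q_i=\Phi_i\Phi_i^\dagger$. Then $Q_1+Q_2\preceq S$, $\phi(Q_1)=R_1$ and $-\phi(Q_2)=R_2$. By (2),
$$\Phi_2^\dagger T_H\Phi_1=\Phi_2^\dagger T_G\Phi_1=0,\qquad\Phi_1^\dagger\Delta\Phi_1\succ0,\qquad\Phi_2^\dagger\Delta\Phi_2\prec0. \tag{13}$$
In particular, $\Phi_i$ has rank $k_i$.

For any $Q_1',Q_2'\succeq0$, the pair $(\phi(Q_1'),-\phi(Q_2'))$ is dominated by the corner of $\mathcal C_s(Q_1'+Q_2')$. Hence $(Q_1,Q_2)$ maximizes $\mu_1\phi(Q_1')-\mu_2\phi(Q_2')$ subject to $\mathrm{Tr}(Q_1'+Q_2')\le P_t$. The first-order necessary conditions give $\nu\ge0$ such that
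$$\mu_1\nabla\phi(Q_1)\preceq\nu I,\qquad\mu_1\nabla\phi(Q_1)\Phi_1=\nu\Phi_1. \tag{14}$$
The same relations hold for $-\mu_2\nabla\phi(Q_2)$ and $\Phi_2$, and the power constraint is tight if $\nu>0$. Here
$$\nabla\phi(Q)=T_H(I+QT_H)^{-1}-T_G(I+QT_G)^{-1}.$$
Since $(I+Q_1T_H)\Phi_1=\Phi_1A_1$ and $(I+Q_1T_G)\Phi_1=\Phi_1B_1$, the equality in (14) reads
$$\nu\Phi_1=\mu_1\left(T_H\Phi_1A_1^{-1}-T_G\Phi_1B_1^{-1}\right). \tag{15}$$
Multiplying (15) and its counterpart by $\Phi_1^\dagger$ and $\Phi_2^\dagger$ gives
$$\nu\Phi_1^\dagger\Phi_1=\mu_1(B_1^{-1}-A_1^{-1}),\qquad\nu\Phi_2^\dagger\Phi_2=\mu_2(A_2^{-1}-B_2^{-1}),\qquad\nu\Phi_2^\dagger\Phi_1=0. \tag{16}$$

We claim that condition 3 follows whenever
$$\nu>0,\qquad k_1=d_+,\qquad k_2=d_-. \tag{17}$$
By (15) and the kernel assumption, the ranges of $\Phi_1$ and $\Phi_2$ lie in $\mathrm{ran}\,T_H+\mathrm{ran}\,T_G=\mathrm{ran}\,\Delta$. They are orthogonal by (16), and together they span $\mathrm{ran}\,\Delta$ by (17). By (13), they are the positive and negative eigenspaces of $\Delta$, and $\Pi_+T_H\Pi_-=0$.

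*Condition 2 implies condition 3.* Take $\mu_1=\mu_2=1$. The sum capacity is positive, so $k_1+k_2\ge1$, and (16) gives $\nu>0$. Taking traces in (16) gives
$$\nu P_t<k_1+k_2\le d_++d_-,$$
so $\nu<\delta$.

Suppose $k_1<d_+$. Then some unit vector $v\in\mathrm{ran}\,\Pi_+$ satisfies $\Phi_1^\dagger T_Hv=0$. For this vector $(I+Q_1T_H)^{-1}v=v$. Also $T_G(I+Q_1T_G)^{-1}\preceq T_G$. Hence
$$v^\dagger\nabla\phi(Q_1)v\ge v^\dagger\Delta v\ge\delta>\nu,$$
which contradicts (14). Thus $k_1=d_+$, and similarly $k_2=d_-$. So (17) holds.

*The case $d_+=d_-=1$.* If both rates are positive, then $k_1=k_2=1$. Since some $\mu_i$ is positive, (16) gives $\nu>0$. Thus (17) holds for any $P_t$. Finally, $\Pi_\pm$ have rank one, so condition 3 is equivalent to $T_H$ commuting with $\Delta$, and hence with $T_G$. ∎

## Appendix D: Proof of Theorem 5

The proof follows the random binning method of Yassaee, Aref and Gohari [14]. The bins are linear, so that bin indices add, as in Körner and Marton [15]. Shaping a lattice distribution by adding an independent perturbation is an idea used by Peikert [16].

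We need a version of the distributed leftover hash lemma [17]. Below, "nearly" means up to a total variation distance that tends to zero with $n$.

**Lemma 3.** Let $(u_t,v_t,z_t)$ be i.i.d., where $u_t,v_t$ are vectors over $\mathbb F_p$. Let $\Psi_1,\Psi_2$ be independent uniformly random linear maps into spaces of sizes $N_i\le e^{nr_i}$. Suppose that
$$r_1<\mathsf H(u|z),\qquad r_2<\mathsf H(v|z),\qquad r_1+r_2<\mathsf H(u,v|z).$$
Then $(\Psi_1u^n,\Psi_2v^n)$ is nearly uniform and independent of $(\Psi_1,\Psi_2,z^n)$. For $\Psi_1u^n$ alone, the first inequality suffices.

*Proof.* Given $z^n$, retain the pairs for which
$$P(u^n|z^n)\le e^{-n(r_1+\beta)},\qquad P(v^n|z^n)\le e^{-n(r_2+\beta)},\qquad P(u^n,v^n|z^n)\le e^{-n(r_1+r_2+\beta)}.$$
For small $\beta>0$, the retained mass $m$ tends to 1 in mean, by the law of large numbers. Let $q$ be the image of the retained measure under the two maps.

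Distinct inputs collide under $\Psi_i$ with probability $1/N_i$. Splitting pairs of inputs according to which components agree gives
$$N_1N_2\,\mathbb E\sum_sq(s)^2\le m^2+3e^{-n\beta}.$$
By Cauchy–Schwarz, $\mathbb E\sum_s|q(s)-m/(N_1N_2)|\le\sqrt3e^{-n\beta/2}$. The argument for one map is the same. ∎

**Step 1: A Gaussian model.** Let $X=S^{1/2}U\xi$, where $\xi=(a,b)\sim\mathcal{CN}(0,M^{-1})$ has blocks of sizes $k_1,k_2$. This input meets the constraint. By (2),
$$\mathrm{Cov}(\xi|Y_1)=\mathrm{diag}(A_1^{-1},A_2^{-1}),\qquad\mathrm{Cov}(\xi|Y_2)=\mathrm{diag}(B_1^{-1},B_2^{-1}). \tag{18}$$
Write $\xi=\xi'+\xi''$ with independent nondegenerate Gaussian vectors $\xi'=(a',b')$ and $\xi''=(a'',b'')$. Put $\Omega=\mathrm{Cov}(\xi'|\xi)$.

For part (a), take $\mathrm{Cov}(\xi')=\frac12D^{-1}$, with $D$ from (7) and $t_j=1$. Then $a'$ and $b'$ are independent. Since $M\preceq D$,
$$\Omega=\tfrac12D^{-1}-\tfrac14D^{-1}MD^{-1}\succeq\tfrac14D^{-1}.$$

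For part (b), take $\mathrm{Cov}(\xi')=\frac12M^{-1}$, so that $\Omega=\frac14M^{-1}$. Both diagonal blocks of $M^{-1}$ have determinant $1/|M|$.

In each case the hypotheses give
$$|\Omega_{11}|\ge|B_1|^{-1},\qquad|\Omega_{22}|\ge|A_2|^{-1},\qquad|\Omega|\ge|B_1|^{-1}|A_2|^{-1}. \tag{19}$$
The SNR conditions in the theorem imply its determinant conditions because $\gamma\le2^k$ and $|M|\le1$.

**Step 2: Discretization.** Fix a small $\epsilon>0$. We claim that, for some $\eta>0$, we can replace $\xi',\xi''$ by independent finitely supported vectors on $\eta\mathbb Z[\mathrm i]^{k_1+k_2}$ with the following properties. Their sum satisfies $\mathbb E\xi\xi^\dagger\prec M^{-1}$. In part (a), $a'$ and $b'$ remain independent. With $\kappa=\log(\pi e/\eta^2)$, each relation below holds with error less than $\epsilon$:
$$\begin{aligned}\mathsf H(a|Y_1)&\approx k_1\kappa-\log|A_1|,&\mathsf H(a|b,Y_2)&\approx k_1\kappa-\log|B_1|,\\ \mathsf H(b|Y_2)&\approx k_2\kappa-\log|B_2|,&\mathsf H(b|a,Y_1)&\approx k_2\kappa-\log|A_2|,\\ \mathsf H(a'|\xi)&\approx k_1\kappa+\log|\Omega_{11}|,&\mathsf H(b'|\xi)&\approx k_2\kappa+\log|\Omega_{22}|,\\ \mathsf H(\xi'|\xi)&\approx(k_1+k_2)\kappa+\log|\Omega|.\end{aligned} \tag{20}$$

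First scale both Gaussian covariances by a factor slightly below 1. This makes the power constraint strict and changes the differential entropies arbitrarily little. Then give $\xi'$ and $\xi''$ lattice probabilities proportional to their Gaussian densities. The joint law of $(\xi',\xi,Y_1,Y_2)$ is now proportional to its Gaussian density, with $\xi'$ and $\xi$ restricted to the lattice.

For a fixed nondegenerate Gaussian density $f(u,w)$ with $u\in\mathbb C^j$, Poisson summation gives
$$\eta^{2j}\sum_{u\in\eta\mathbb Z[\mathrm i]^j}f(u,w)=(1+o(1))f(w)\qquad(\eta\to0).$$
This is uniform in $w$, because the conditional laws of $u$ are translates of one Gaussian.

Consequently, the logarithm of each marginal equals the Gaussian log-density, plus $2\log\eta$ for each lattice coordinate, plus a uniform $o(1)$. Gaussian log-densities are quadratic, and second moments converge as Riemann sums. Taking expectations and using (18) proves (20) for small $\eta$.

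Finally, replace each of $a',b',\xi''$ by zero when it lies outside a large ball. Coupled through the same noise, the two models agree outside an event $\mathcal E$. Each entropy in (20) changes by at most
$$\mathsf H(1_{\mathcal E})+P(\mathcal E)\,\mathsf H(\xi',\xi''|\mathcal E).$$
This tends to zero as the ball grows, since $\mathsf H(\xi',\xi'')<\infty$. Second moments also converge, and the claim follows.

**Step 3: Linear binning.** Identify lattice points with integer vectors. Choose a prime $p$ so large that reduction modulo $p$ is injective on the supports of $a,a',a'',b,b',b''$. Set
$$\begin{aligned}r_1&=k_1\kappa-\log|B_1|-\epsilon,&f_1&=k_1\kappa-\log|A_1|+\epsilon,\\ r_2&=k_2\kappa-\log|A_2|-\epsilon,&f_2&=k_2\kappa-\log|B_2|+\epsilon.\end{aligned}$$
Then $r_i-f_i=R_i^*-2\epsilon$.

Take $n$ i.i.d. copies of the model. From now on $a,b,\xi,Y_i$ and the primed variables denote length-$n$ sequences. Let $\Psi=(\Psi_1,\Psi_2)$ be independent uniform matrices over $\mathbb F_p$, where $\Psi_i$ has $\lfloor nr_i/\log p\rfloor$ rows. Call its first $\lceil nf_i/\log p\rceil$ rows *check rows* and the rest *message rows*. Let
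$$s=(\Psi_1a',\ \Psi_2b',\ \Psi_1a'',\ \Psi_2b'').$$

By (19), (20) and Lemma 3:

- $(\Psi_1a',\Psi_2b')$ is nearly uniform and independent of $(\Psi,\xi)$, and hence of $(\Psi,\xi,Y_1,Y_2)$;
- $\Psi_1a$ is nearly uniform and independent of $(\Psi,b,Y_2)$;
- $\Psi_2b$ is nearly uniform and independent of $(\Psi,a,Y_1)$.

Linearity gives $\Psi_1a''=\Psi_1a-\Psi_1a'$ and $\Psi_2b''=\Psi_2b-\Psi_2b'$. It follows that:

(i) $s$ is nearly uniform and independent of $\Psi$;

(ii) $(\Psi_1a',\Psi_1a'')$ is nearly uniform and independent of $(\Psi,\Psi_2b',\Psi_2b'',Y_2)$;

(iii) $(\Psi_2b',\Psi_2b'')$ is nearly uniform and independent of $(\Psi,\Psi_1a',\Psi_1a'',Y_1)$.

Let $W_1$ be the message rows of $\Psi_1a'$. Let $W_2$ be the message rows of $\Psi_2b'$ in part (a), and of $\Psi_2b''$ in part (b). Let $\omega$ consist of $\Psi$ and all other coordinates of $s$. By (ii) and (iii), $W_1$ is nearly independent of $(\omega,Y_2)$, and $W_2$ is nearly independent of $(\omega,Y_1)$.

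From $\omega$, receiver 1 knows the check rows of $\Psi_1a$. By (20), there is $\beta>0$ such that, with probability tending to 1, $a$ lies in a list of at most $e^{n(f_1-\beta)}$ sequences determined by $Y_1$. Each wrong candidate passes the checks with probability at most $e^{-nf_1}$. So receiver 1 recovers $a$ with vanishing error probability. It obtains $W_1$ by subtracting the known message rows of $\Psi_1a''$ from those of $\Psi_1a$. Receiver 2 recovers $b$, and then $W_2$, in the same way.

**Step 4: The code.** Now draw $s$ exactly uniformly and independently of $\Psi$. Draw $\xi'$ from its i.i.d. law conditioned on the first two entries of $s$. Independently, draw $\xi''$ from its i.i.d. law conditioned on the last two. In part (a), draw $a'$ and $b'$ separately, which is possible because they are independent. If a conditioning event has probability zero, use the zero sequence.

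By (i), the resulting joint law is nearly that of Step 3. Averaging over $\omega$, we can therefore fix a value of $\omega$ for each $n$ such that all of the following tend to zero:

- both decoding error probabilities;
- the total variation distances of $(W_1,Y_2)$ and $(W_2,Y_1)$ from independence;
- the probability that $\frac1n\sum_t\xi_t\xi_t^\dagger$ lies outside a fixed small neighborhood of its i.i.d. mean.

The messages are independent and uniform. A total variation distance $\epsilon_n$ from independence bounds the leakage by $\epsilon_nnR_i^*+\log2=o(n)$. The inputs are bounded and the constraint in Step 2 is strict, so the power constraint holds for large $n$.

In part (a), $a'$ encodes only $W_1$, $b'$ encodes only $W_2$, and $V_0=S^{1/2}U\xi''$ is independent of the messages and of $a',b'$. In part (b), $V_1=S^{1/2}U\xi'$ and $V_2=S^{1/2}U\xi''$ form an additive code. The rates tend to $R_i^*-2\epsilon$, and $\epsilon$ is arbitrary. ∎
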